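# Birkhoff's surface of section in the spatial three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix three positive masses, the energy, and a nonzero angular momentum. After reduction and regularization of binary collisions, the spatial three-body problem is a flow on a 7-manifold, in which the planar motions form an invariant 5-manifold. Birkhoff asked whether this 5-manifold bounds a surface of section. We prove that it does if and only if the energy is at most that of Lagrange's equilateral relative equilibrium with the same angular momentum. The boundary is covered at most twice, and exactly once below the energy of the highest Euler relative equilibrium. The masses are arbitrary and there is no small parameter.

## 1. The problem and the result

Take $G=1$ and masses $m_i>0$ with $m_1+m_2+m_3=1$. Fix the energy $E$ and an angular momentum $\mathbf J\ne0$, which we take vertical. Let $M$ be the corresponding level set, with binary collisions regularized, modulo rotations about the vertical. Let $B\subset M$ be the set of planar states. Then $\dim M=7$ and $\dim B=5$. Up to scaling, everything depends only on the masses and on
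$$\nu=-2E|\mathbf J|^2/\sigma^3,\qquad \sigma=m_1m_2+m_2m_3+m_3m_1 .$$
Lagrange's relative equilibria have $\nu=1$. Let $\nu_E>1$ be the least of the values of $\nu$ at Euler's three relative equilibria. At these four values of $\nu$ we delete the equilibria from $M$, so that $M$ is always smooth.

**Definition.** A *surface of section with boundary $B$* (a Birkhoff section) is a proper immersion $\iota:P\to M$ of a 6-manifold with boundary such that:

1. $\iota|_{\partial P}$ is a finite covering of $B$, whose degree is called the *multiplicity*;
2. $\iota$ embeds the interior of $P$ in $M\setminus B$, transversally to the flow;
3. every orbit in $M\setminus B$ meets $\iota(P)$ at arbitrarily large positive and negative times.

Birkhoff [B, Ch. IX] observed that $B$ has the right dimension to be the complete boundary of a surface of section, which raises the question whether one exists.

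### Previous results

McCord and Meyer [MM1] formalized the question and found homological necessary conditions. They showed that these fail for the three-body integral manifolds with collisions removed. For the circular restricted problem, they showed that the conditions again fail without regularization, but can hold after it [MM2].

Moreno and van Koert [MvK] then constructed sections for the regularized circular *restricted* problem, below its second critical energy. Their method was carried over to symmetric convex hypersurfaces by Cho and Lee [CL].

With three positive masses, sections are known in invariant subsystems with two degrees of freedom, such as the isosceles problem [HLOSY]. I know of no earlier existence result for the full problem, for any choice of positive masses.

### What is new

**Theorem.** *For all positive masses, $B$ bounds a surface of section in $M$ if and only if $\nu\ge1$. More precisely:*

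**(a)** *If $\nu\ge1$, there are properly embedded smooth hypersurfaces $S_a\supset B$, $a\in\mathbb R/\pi\mathbb Z$, such that the sets $S_a\setminus B$ are the fibres of a fibration $M\setminus B\to\mathbb R/\pi\mathbb Z$. Cutting $S_a$ along $B$ gives a surface of section of multiplicity two. The first return map extends to a diffeomorphism of $S_a$.*

**(b)** *If $\nu>\nu_E$, each $S_a$ is the union of two embedded surfaces of section of multiplicity one.*

**(c)** *If $\nu<1$, the normal bundle of $B$ has nonzero Euler number on some sphere $S^2\to B$. Consequently no immersion satisfies even condition 1.*

The manifold $M$ is not compact, and the theorem covers colliding and escaping orbits.

I do not decide whether the multiplicity can be lowered from two to one when $1\le\nu\le\nu_E$. This window lies in $[1,25/18]$ for all masses (see §2).

### Method

The key idea comes from [MvK]. The angle of the vertical oscillation, $\arg(\dot z+iz)$, winds around the planar problem. Near collisions it must be interpolated with the corresponding angle in regularizing coordinates.

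With three positive masses the height $z$ has two components, and one must choose which to follow. We choose it as an eigendirection of a tensor $\Gamma$ built from the angular momenta of the three pairs. The main new ingredient is the inequality of §3. It shows that $\Gamma\neq0$ for $\nu\ge1$, and that its eigendirections always turn in the favourable sense.

The oscillation argument of §4 is in the spirit of Montgomery's work on syzygies [Mo]. Section 6 is a noncompact form of the method of Schwartzman and Fried [S, F, H].

## 2. Preliminaries

### Coordinates

For $(i,j,k)$ cyclic, let $s_k=q_i-q_j\in\mathbb R^3$ be the sides of the triangle. Put
$$r_k=|s_k|,\quad \rho_k=1/r_k,\quad v_k=|\dot s_k|,\quad R=\max_k r_k,\quad \mu_k=m_im_j/\sigma .$$
Then $\sum s_k=0$ and $\sum\mu_k=1$. Divided by $\sigma$, the moment of inertia, force function, energy and angular momentum are
$$I=\sum\mu_kr_k^2,\quad U=\sum\mu_k\rho_k,\quad h=\tfrac12\sum\mu_kv_k^2-U,\quad \mathbf c=\sum\mu_k\,s_k\times\dot s_k .$$
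We rescale so that $\mathbf c=(0,0,1)$. Then $\nu=-2h$.

Hölder's inequality gives $IU^2\ge1$. A relative equilibrium has $\nu=IU^2$, and $\nu_E$ is the minimum of $IU^2$ over collinear configurations. Taking sides $(2,1,1)$, with the least weight $\mu\le\frac13$ on the long side, gives $\nu_E\le(1+3\mu)(1-\mu/2)^2\le25/18$.

Let $c_k$ be the vertical component of $s_k\times\dot s_k$, and put $\gamma_k=c_k-1$. Then
$$\sum\mu_k\gamma_k=0,\qquad v_k\ge|c_k|\rho_k. \tag{1}$$

Let $V=\{\zeta\in\mathbb R^3:\sum\zeta_k=0\}$, with inner product $\langle\zeta,\zeta'\rangle=\sum\mu_k\zeta_k\zeta_k'$. Orient this plane, and write $\wedge$ for its area form and $\perp$ for rotation by $\pi/2$. Define $\varepsilon_k\in V$ by $\langle\varepsilon_k,\zeta\rangle=\zeta_k$.

Writing $s_k=(x_k,y_k,z_k)$ gives three vectors $x,y,z\in V$. Newton's equations become
$$\ddot x=-Ax,\quad \ddot y=-Ay,\quad \ddot z=-Az,\qquad \langle A\zeta,\zeta\rangle=\sum\mu_k\rho_k^3\zeta_k^2 .$$
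Here $A$ is the symmetric Wintner–Conley operator [AC]. It satisfies $A\ge R^{-3}$, and it is scalar only at equilateral triangles.

Put $\Delta=x\wedge y$, and define a quadratic form on $V$ by
$$\mathsf C(a)=\langle x,a\rangle\langle\dot y,a\rangle-\langle y,a\rangle\langle\dot x,a\rangle .$$
Then $\mathsf C(\varepsilon_k)=c_k$ and $\operatorname{tr}\mathsf C=1$.

Let $(x^0,y^0,0)$ be an equilateral triangle of side 1, and put $\mathsf L(a)=\langle x^0,a\rangle^2+\langle y^0,a\rangle^2$. This constant form is positive definite, has trace 1, and satisfies $\mathsf L(\varepsilon_k)=1$. Define
$$\Gamma=\mathsf C-\mathsf L .$$
Then
$$\operatorname{tr}\Gamma=0,\qquad \Gamma(\varepsilon_k)=\gamma_k,\qquad \operatorname{tr}(A\Gamma)=\sum\mu_k\gamma_k\rho_k^3. \tag{2}$$

The vanishing of the horizontal components of $\mathbf c$ says that $(z,\dot z)$ lies in
$$N=\{(\zeta,\zeta')\in V^2:\ \langle x,\zeta'\rangle=\langle\dot x,\zeta\rangle,\ \langle y,\zeta'\rangle=\langle\dot y,\zeta\rangle\}.$$
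The objects $A,\Delta,\mathsf C,\Gamma,N$ are invariant under rotations about the vertical. For $a\in V$ define
$$\Theta_a(\zeta,\zeta')=\langle\zeta',a\rangle+i\langle\zeta,a\rangle .$$

**Lemma 1.** *Whenever $\operatorname{tr}\mathsf C=1$, the space $N$ is a plane, and*
$$\mathsf C(\zeta)=\Delta\;\zeta\wedge\zeta'\quad\text{for }(\zeta,\zeta')\in N. \tag{3}$$
*The map $\Theta_a:N\to\mathbb C$ is an isomorphism if $\mathsf C(a^\perp)>0$, and in particular if $\Gamma(a)<0$.*

*Proof.* The space $N$ is the symplectic complement of $(x,\dot x)$ and $(y,\dot y)$. These are independent because their symplectic product is 1. Formula (3) follows from the identity
$$\langle x,a\rangle\langle y,b\rangle-\langle y,a\rangle\langle x,b\rangle=\Delta\;a\wedge b. \tag{4}$$

Suppose $\mathsf C(a^\perp)>0$ and $\Theta_a(\zeta,\zeta')=0$. Then $\zeta$ and $\zeta'$ are multiples of $a^\perp$. By (3), $\mathsf C(\zeta)=0$, so $\zeta=0$. Then $\zeta'$ is orthogonal to $x$ and $y$, so $\mathsf C(\zeta')=0$ and $\zeta'=0$.

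Finally, $\mathsf C(a^\perp)=\mathsf L(a^\perp)-\Gamma(a)$. ∎

### Collisions

We recall the classical regularization [SM, Ch. I]. Let $Y_k$ be the vector from the centre of mass of bodies $i,j$ to body $k$. It is a nonzero constant multiple of $(\langle x,\varepsilon_k^\perp\rangle,\langle y,\varepsilon_k^\perp\rangle,\langle z,\varepsilon_k^\perp\rangle)$. For certain constants $d_k,d_k'>0$,
$$h=\tfrac12d_k|\dot s_k|^2+\tfrac12d_k'|\dot Y_k|^2-U,\qquad \mathbf c=d_k\,s_k\times\dot s_k+d_k'\,Y_k\times\dot Y_k .$$
Introduce $\xi,\eta\in\mathbb R^3$ by
$$\dot s_k=\xi/|\xi|^2,\qquad s_k=|\xi|^2\eta-2(\xi\cdot\eta)\xi. \tag{5}$$
Then $r_k=|\xi|^2|\eta|$ and $s_k\times\dot s_k=\eta\times\xi$.

One adjoins the set $\mathcal C_k$ of states with $\xi=0$, $|\eta|=2\mu_k/d_k$ and $d_k'Y_k\times\dot Y_k=\mathbf c$. It is a closed submanifold of $M$ of codimension 3. The Newtonian vector field multiplied by $r_k$ extends smoothly across $\mathcal C_k$ without zeros.

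We use **Sundman's theorem** [SM, Ch. I]: if $\mathbf c\neq0$, every solution continued in this way exists for all $t\in\mathbb R$, has no triple collision, and has finitely many binary collisions in each bounded time interval.

Fix a complete smooth vector field $X$ on $M$ that is a positive multiple of the regularized field. We write $\tau$ for its time parameter and $t$ for physical time. Thus $dt/d\tau$ is a smooth nonnegative function on $M$. A superscript $\circ$ means that collision states are removed.

Let $W_k$ be the union of $\mathcal C_k$ and the set of states with
$$r_k<\tfrac12\min(r_i,r_j),\qquad \dot s_k\ne0,\qquad \gamma_k<0 .$$
Since $\gamma_k$ extends continuously by $-1$ on $\mathcal C_k$, the $W_k$ are open. They are pairwise disjoint. On $W_k$ put $\Theta_k^*=\xi_3+i\eta_3$. By (5), on $W_k^\circ$ we have
$$\Theta_{\varepsilon_k}(z,\dot z)=T_k\Theta_k^*,\qquad T_k=\begin{pmatrix}|\xi|^{-2}&0\\-2\,\xi\cdot\eta&|\xi|^2\end{pmatrix}, \tag{6}$$
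where $\mathbb C=\mathbb R^2$. Every convex combination of $T_k$ and the identity is invertible.

The submanifold $B$ is the fixed set of reflection in the horizontal plane. Its normal space consists of the vertical variations that preserve $\mathbf c$ to first order. Over $B^\circ$ this space is $N$. At a collision, $Y_k\times\dot Y_k$ is vertical and nonzero, so the constraint determines the vertical variation of $(Y_k,\dot Y_k)$ from that of $(\xi,\eta)$. There $d\Theta_k^*$ identifies the normal space with $\mathbb C$.

## 3. An inequality for the pair angular momenta

In §§3–7 we assume $\nu\ge1$. Then $U\ge\frac12$, so the shortest side has length at most 2. The letters $\delta$ and $K$ denote positive constants depending only on the masses, which may change from line to line.

**Proposition 2.** *On $M^\circ$ we have $\sum\mu_k\gamma_k\rho_k^3<0$.*

*Proof.* Order the sides so that $\rho_1\le\rho_2\le\rho_3$. Put $\Sigma_n=\sum\mu_k\gamma_k\rho_k^n$ and $F_k=v_k^2-2\rho_k+1$. Then
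$$\sum\mu_kF_k=1-\nu\le0. \tag{7}$$
By (1), $F_k\ge c_k^2\rho_k^2-2\rho_k+1$. The right side equals both
$$2\rho_k\gamma_k+(c_k\rho_k-1)^2\quad\text{and}\quad(4\rho_k^2-2\rho_k)\gamma_k+(c_k\rho_k-2\rho_k+1)^2 .$$
Hence
$$F_k\ge2\rho_k\gamma_k,\qquad F_k\ge(4\rho_k^2-2\rho_k)\gamma_k. \tag{8}$$

*Step 1: $\Sigma_1<0$.* By (7) and (8), $\Sigma_1\le0$. Equality forces $c_k=r_k$ and $v_k=1$ for all $k$. Then $\sum\mu_kr_k=1=\sum\mu_k\rho_k$, so all $r_k=1$ by Cauchy–Schwarz. Since $c_k=r_kv_k$, the triangle is horizontal and rotates rigidly with unit angular velocity. This is Lagrange's equilibrium, which was deleted.

*Step 2: signs.* Interpolating $\rho^3$ linearly at $\rho_1,\rho_2$ and using (1) gives
$$\Sigma_3=(\rho_1^2+\rho_1\rho_2+\rho_2^2)\Sigma_1+(\rho_3-\rho_1)(\rho_3-\rho_2)(\rho_1+\rho_2+\rho_3)\mu_3\gamma_3. \tag{9}$$
Suppose, for a contradiction, that $\Sigma_3\ge0$. Then $\gamma_3>0$ and $\rho_3>\rho_2$. Put
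$$P=\mu_1\gamma_1(\rho_2-\rho_1),\quad Q=\mu_3\gamma_3(\rho_3-\rho_2),\quad a=\rho_1/\rho_2,\quad b=\rho_3/\rho_2 .$$
Since $\Sigma_1=Q-P<0$, we have $P>Q>0$. So $\gamma_1>0$, $a<1$ and $\gamma_2<0$. The assumption $\Sigma_3\geq0$ reads
$$Q(1+b+b^2)\ge P(1+a+a^2). \tag{10}$$
By (8), $F_1,F_3>0$. Hence $F_2<0$, that is, $v_2^2<2\rho_2-1$. Therefore
$$\rho_2>\tfrac12,\qquad v_2<\rho_2. \tag{11}$$
The triangle inequality $r_1\le r_2+r_3$ gives $a\ge b/(b+1)$.

*Step 3: the case $b\le4$.* We have
$$(2b+1)(a+a^2)\ge b\Big(\frac{2b+1}{b+1}\Big)^2>b(b-1),$$
because the square is at least $9/4$ for $1\le b\le3$ and at least $49/16$ for $3\le b\le4$. So $(2b+1)(1+a+a^2)>1+b+b^2$, and (10) gives
$$(2b+1)Q>P. \tag{12}$$
If $F_k\ge\lambda_k\gamma_k$ for all $k$, then (1) and (7) give
$$0\ge\mu_3\gamma_3(\lambda_3-\lambda_2)-\mu_1\gamma_1(\lambda_2-\lambda_1). \tag{13}$$
Using (8), take $\lambda_1=2\rho_1$ and $\lambda_3=4\rho_3^2-2\rho_3$.

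If $\rho_2\ge1$, take $\lambda_2=2\rho_2$. Then
$$\lambda_3-\lambda_2\ge(4\rho_3+2)(\rho_3-\rho_2)\ge2(2b+1)(\rho_3-\rho_2).$$
So the right side of (13) is at least $2((2b+1)Q-P)>0$.

If $\rho_2<1$, take $\lambda_2=4\rho_2^2-2\rho_2$. Then $\lambda_2-\lambda_1\le(4\rho_2-2)(\rho_2-\rho_1)$, and
$$\lambda_3-\lambda_2=(4\rho_3+4\rho_2-2)(\rho_3-\rho_2)\ge(2b+1)(4\rho_2-2)(\rho_3-\rho_2).$$
So the right side of (13) is at least $(4\rho_2-2)((2b+1)Q-P)$, which is positive by (11) and (12).

Both alternatives contradict (13).

*Step 4: the case $b>4$.* Now $a>4/5$. For every $\lambda$ we have $\sum\mu_k(F_k-\lambda\gamma_k)\le0$.

Take $\lambda=2\rho_2$. By (8) the second term is nonnegative and the third is positive. Hence
$$v_1^2-2\rho_1+1<2\rho_2\gamma_1\le2v_1/a-2\rho_2,$$
which gives $v_1<2/a<5/2$.

Take $\lambda=2\rho_1$. The first term is nonnegative and the third is positive. Hence
$$v_2^2-2\rho_2+1<2\rho_1\gamma_2\le2av_2-2\rho_1 .$$
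This gives $1-a^2<2\rho_2(1-a)$, so $\rho_2>(1+a)/2>9/10$.

But $\sum\dot s_k=0$ and $v_3\ge c_3\rho_3>4\rho_2$. With (11) we get $v_1\ge v_3-v_2>3\rho_2>27/10$, a contradiction. ∎

By (2), $\Gamma$ never vanishes on $M^\circ$. Let $\pm g$ be its eigenvalues, with $g>0$. Let $e$ and $f=e^\perp$ be unit eigenvectors for $g$ and $-g$. The frame $(e,f)$ is determined up to a common sign and is locally smooth. Write $A_{ee},A_{ef},A_{ff}$ for the entries of $A$ in this frame. Then
$$D:=A_{ff}-A_{ee}=-\Sigma_3/g>0. \tag{14}$$

To handle escaping orbits we need a quantitative version.

**Lemma 3.** *On $M^\circ$ we have $R^{-3}+D/4\ge\delta/(1+R)$.*

*Proof.* By (14) it suffices to treat large $R$. Then $\rho_2\le1/(R-2)$ and $\rho_3\ge\frac12$. From (1) and (7),
$$\mu_3(c_3^2\rho_3^2-2\rho_3)\le-1+2\rho_2 .$$
Multiply by $c_3^2$ and use $c_3^4\rho_3^2-2c_3^2\rho_3\ge-1$. This gives $c_3^2(1-2\rho_2)\le\mu_3$. Since $\mu_3<1$, we have $\gamma_3\le-\delta$ for large $R$.

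By (9) and Step 1, $\Sigma_3\le-\delta\rho_3^3$. Also $I\le R^2$ and $\sum\mu_kv_k^2\le2\rho_3$, so $g\le KR\sqrt{\rho_3}$. Thus $D\ge\delta\rho_3^{5/2}/R$, and $\rho_3\ge\frac12$ finishes the proof. ∎

## 4. The vertical oscillation

Write $z=z_ee+z_ff$ and $p=\langle\dot z,f\rangle$. Since $\Gamma(f)<0$, Lemma 1 shows that $\Theta_f(z,\dot z)=p+iz_f$ does not vanish on $M^\circ\setminus B$.

**Proposition 4.** *Along a non-planar collision-free solution on $[t_1,t_2]$, a continuous argument $\vartheta$ of $p+iz_f$ satisfies*
$$\vartheta(t_2)-\vartheta(t_1)\ge\delta\int_{t_1}^{t_2}\frac{dt}{1+R}-2\pi .$$

*Proof.* Define $\omega$ by $\dot e=\omega f$, $\dot f=-\omega e$. For a constant vector $a=a_ee+a_ff$, Newton's equations and (4) give
$$\tfrac{d}{dt}\Gamma(a)=-\Delta\;a\wedge Aa=-\Delta\big(A_{ef}(a_e^2-a_f^2)+Da_ea_f\big).$$
Differentiating $\Gamma(a)=g(a_e^2-a_f^2)$ instead gives $\dot g(a_e^2-a_f^2)+4g\omega a_ea_f$. Hence
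$$\omega=-\frac{D}{4g}\,\Delta. \tag{15}$$
Next, $\dot z_f=p-\omega z_e$ and $\dot p=-\langle Az,f\rangle-\omega\langle\dot z,e\rangle$. Using (15) and then (3),
$$\begin{aligned}(p^2+z_f^2)\dot\vartheta&=p^2+z_f\langle Az,f\rangle-\omega\,z\wedge\dot z\\&=p^2+z_f\langle Az,f\rangle+\frac D{4g}\mathsf C(z).\end{aligned}$$
Substituting $\mathsf C(z)=\mathsf L(z)+g(z_e^2-z_f^2)$, we obtain
$$(p^2+z_f^2)\dot\vartheta=p^2+\frac D{4g}\mathsf L(z)+\frac D4|z|^2+\frac{\operatorname{tr}A}2z_f^2+A_{ef}z_ez_f. \tag{16}$$

We record three facts.

**(i)** If $z_f=0$, then $\dot\vartheta\ge1$ by (14) and (16). So $\vartheta$ crosses multiples of $\pi$ only upwards.

**(ii)** If $|z_e|\le|z_f|$, then $\dot\vartheta\ge\delta/(1+R)$. Indeed, evaluating $A\ge R^{-3}$ on $(e\pm f)/\sqrt2$ gives $\frac12\operatorname{tr}A-|A_{ef}|\ge R^{-3}$. So the right side of (16) is at least $p^2+(R^{-3}+D/4)z_f^2$, and Lemma 3 applies.

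**(iii)** Suppose $z\neq0$ and $|z_e|\ge|z_f|$, and let $\psi=\arg(z_e+iz_f)$. Then $|\dot\psi|\ge\delta/(1+R)$. Indeed, $\dot\psi=z\wedge\dot z/|z|^2-\omega$ and $\Gamma(z)\ge0$, so (3) and (15) give
$$\Delta\dot\psi=\frac{\mathsf C(z)}{|z|^2}+\frac{D\Delta^2}{4g}\ge\frac{\mathsf L(z)}{|z|^2}\ge\delta .$$
Moreover $|\Delta|\le KR$, because $|\Delta|$ is a constant multiple of the area of the projected triangle, and one side has length at most 2.

Consider an interval $J$ on which $z_f\ne0$, say $0<\psi<\pi$. By (iii), $\psi$ has no critical value outside $(\pi/4,3\pi/4)$. Hence the set $J_0\subset J$ where $\pi/4\le\psi\le3\pi/4$ is an interval, possibly empty. Its complement in $J$ has at most two components. On each of them $\psi$ is monotone and varies by at most $\pi/4$. On $J_0$, fact (ii) applies and $\vartheta$ varies by at most $\pi$. Therefore
$$\int_J\frac{dt}{1+R}\le K .$$

If $z_f$ has $n$ zeros in $[t_1,t_2]$, it follows that $\int_{t_1}^{t_2}dt/(1+R)\le(n+1)K$. By (i), $\vartheta(t_2)-\vartheta(t_1)\ge(n-1)\pi$. The proposition follows. ∎

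**Lemma 5.** *The integral $\int dt/(1+R)$ diverges along every forward and every backward half-orbit in $M$.*

*Proof.* By Sundman's theorem and time reversal, it suffices to prove the classical estimate $R=O(t)$ as $t\to+\infty$.

Let $Y=Y_k$, where $k$ labels a shortest side, and put $\ell=|Y|$. Then $R\le\ell+2$. On the open set of times where $\ell>10$, the index $k$ is locally constant, $Y$ is $C^2$ even across collisions, and $|\ddot Y|\le K/\ell^2$. Hence $\ddot\ell\ge-K/\ell^2$, and $\mathcal E=\frac12\dot\ell^2-K/\ell$ is nondecreasing while $\dot\ell>0$.

Suppose that $\dot\ell>0$ and $\mathcal E>0$ at some such time. Then $\dot\ell$ stays above a positive constant from then on. So $\int^\infty|\ddot Y|\,dt<\infty$ and $\dot Y$ is bounded. Otherwise $\dot\ell\le\sqrt{K/5}$ whenever $\ell>10$. In both cases $R=O(t)$. ∎

## 5. Extension across collisions and across $B$

From now on, $\Theta_a$ also denotes the function $\Theta_a(z,\dot z)$ on $M^\circ$. The function $\Theta_f$ does not extend to collisions, so we interpolate as in [MvK].

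Choose smooth functions $\chi_k,\chi_k':M\to[0,1]$ supported in $W_k$, with $\chi'_k=1$ near $\mathcal C_k$ and $\chi_k=1$ near the support of $\chi_k'$.

The cone $\{\Gamma<0\}\subset V$ has two components, each convex. On $W_k^\circ$ it contains $\varepsilon_k$, by (2). There we choose the sign of $f$ so that $f$ and $\varepsilon_k$ lie in the same component. Define
$$\Theta=(1-\chi_k)\Theta_f+(\chi_k-\chi_k')\Theta_{\varepsilon_k}+\chi_k'\Theta_k^*\quad\text{on }W_k,$$
and $\Theta=\Theta_f$ elsewhere. Then $\Theta$ is defined on $M$ up to sign, and is locally smooth.

**Lemma 6.** *The zero set of $\Theta$ is $B$, and $\Theta$ is a submersion along $B$. On $M^\circ\setminus B$, the quotient $\Theta/\Theta_f$ has a continuous argument of absolute value less than $2\pi$.*

*Proof.* On $W_k^\circ$, regard $\Theta_k^*=T_k^{-1}\Theta_{\varepsilon_k}$ as a linear map on $N$. By Lemma 1 and convexity, the segment from $\Theta_f$ to $\Theta_{\varepsilon_k}$ consists of isomorphisms $N\to\mathbb C$. By (6), so does the segment from $\Theta_{\varepsilon_k}$ to $\Theta_k^*$. At each point, $\Theta$ is one of these isomorphisms applied to $(z,\dot z)$. This proves the first assertion on $M^\circ$.

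Near $\mathcal C_k$ we have $\Theta=\Theta_k^*$. A collision state is planar exactly when $\eta_3=0$, and the submersion property there was noted in §2.

Finally, put $\Theta'=(1-\chi_k)\Theta_f+\chi_k\Theta_{\varepsilon_k}$. Off $B$, the segments $[\Theta_f,\Theta']$ and $[\Theta',\Theta]$ in $\mathbb C$ avoid 0. So neither $\Theta'/\Theta_f$ nor $\Theta/\Theta'$ lies in $(-\infty,0]$. Add their principal arguments. ∎

Now blow up $B$ and pass to a cyclic cover, by setting
$$\widetilde M=\{(m,\theta)\in M\times\mathbb R:\ e^{-i\theta}\Theta(m)\in\mathbb R\}.$$
By Lemma 6 this is a smooth manifold. It carries the shift $\mathsf s(m,\theta)=(m,\theta+\pi)$. The projection $\Pi:\widetilde M\to M$ is a covering over $M\setminus B$, and $\Pi^{-1}(B)=B\times\mathbb R$ is a hypersurface.

The field $X$ lifts smoothly to $\widetilde M$. Indeed, $X\Theta$ vanishes on $B$, so locally $X\Theta=\mathsf G\Theta$ for a smooth family $\mathsf G$ of real-linear maps of $\mathbb C$. The lift is then given by $d\theta/d\tau=\operatorname{Im}(e^{-i\theta}\mathsf Ge^{i\theta})$. Its flow $\phi^\tau$ commutes with $\mathsf s$. It is complete because $\widetilde M/\mathsf s\to M$ is proper.

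**Proposition 7.** *As $\tau\to\pm\infty$, we have $\theta(\phi^\tau\tilde m)\to\pm\infty$, locally uniformly in $\tilde m\in\widetilde M$.*

*Proof.* We claim that for all $\tilde m$ and all $\tau\ge0$,
$$\theta(\phi^\tau\tilde m)-\theta(\tilde m)\ge\delta\int\frac{dt}{1+R}-6\pi, \tag{17}$$
where the integral is taken over the orbit segment.

For non-planar collision-free orbits, this follows from Proposition 4 and Lemma 6. Such orbits are dense in $\widetilde M$, since the orbits through the 4-dimensional manifolds $\mathcal C_k$ form a set of measure zero. Both sides of (17) are continuous in $\tilde m$, so (17) holds everywhere.

Lemma 5 now gives pointwise divergence. If $\theta(\phi^{\tau_0}\tilde m)>L+6\pi$, the same holds near $\tilde m$. By (17), $\theta\circ\phi^\tau>L$ on that neighbourhood for all $\tau\ge\tau_0$. Negative times are treated in the same way. ∎

## 6. Proof of (a)

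Choose a smooth nondecreasing function $\chi$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. Define
$$\mathcal T(\tilde m,a)=\int_{\mathbb R}\Big[\chi\big(\theta(\phi^\tau\tilde m)-a\big)-\mathbf 1_{\{\tau>0\}}\Big]\,d\tau .$$
By Proposition 7 the integrand has compact support, locally uniformly in $(\tilde m,a)$. So $\mathcal T$ is smooth. Directly from the definition,
$$\mathcal T(\phi^\tau\tilde m,a)=\mathcal T(\tilde m,a)+\tau,\qquad \mathcal T(\mathsf s\tilde m,a+\pi)=\mathcal T(\tilde m,a).$$
Moreover $\partial_a\mathcal T<0$, because $\theta$ takes all real values on each orbit. By monotone convergence, $\mathcal T\to\mp\infty$ as $a\to\pm\infty$.

Thus the equation $\mathcal T(\tilde m,\alpha(\tilde m))=0$ defines a smooth function $\alpha:\widetilde M\to\mathbb R$, with
$$\alpha\circ\mathsf s=\alpha+\pi,\qquad X\alpha=-1/\partial_a\mathcal T>0 .$$
Every orbit meets every level $\widetilde S_a=\{\alpha=a\}=\{\mathcal T(\cdot,a)=0\}$ exactly once.

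The flow permutes the lines $\{b\}\times\mathbb R$, $b\in B$, by diffeomorphisms. These preserve orientation, by continuity from $\tau=0$. Differentiating under the integral gives $\partial_\theta\mathcal T>0$ along these lines. Hence
$$\partial_\theta\alpha>0\quad\text{on }B\times\mathbb R. \tag{18}$$

Put $S_a=\Pi(\widetilde S_a)$, so that $S_{a+\pi}=S_a$. The map $\Pi|_{\widetilde S_a}$ has three properties.

- *It is injective.* Over a point outside $B$ this follows from $\alpha\circ\mathsf s=\alpha+\pi$. By the same identity and (18), $\widetilde S_a$ has exactly one point over each point of $B$.
- *It is an immersion.* The kernel of $d\Pi$ is zero off $B\times\mathbb R$ and is spanned by $\partial_\theta$ on it. By (18), $\partial_\theta$ is not tangent to $\widetilde S_a$.
- *It is proper.* The function $\alpha-\theta$ is $\mathsf s$-invariant, hence bounded over compact subsets of $M$.

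So $S_a$ is a properly embedded hypersurface containing $B$.

The function $\alpha$ descends to a map $M\setminus B\to\mathbb R/\pi\mathbb Z$ with fibres $S_a\setminus B$, and the flow trivializes this map locally. The fibres are transverse to $X$. Every non-planar orbit meets each fibre at arbitrarily large positive and negative times, since its lift meets all the levels $\widetilde S_{a+n\pi}$.

Cutting $S_a$ along its hypersurface $B$ gives a manifold whose boundary covers $B$ twice. This is a surface of section.

Finally, flowing from $\widetilde S_a$ to $\widetilde S_{a+\pi}$ and then applying $\mathsf s^{-1}$ is a diffeomorphism of $\widetilde S_a\cong S_a$. Off $B$ it is the first return map. ∎

## 7. Proof of (b)

Let $\nu>\nu_E$. We first show that the sign of $\Theta$ can be chosen globally.

The triples $u=(r_1^2,r_2^2,r_3^2)/I$ fill a closed convex disc, whose boundary consists of the collinear shapes. (Linearly, it is the set of positive semidefinite forms of trace 1 on $V$.) The function $\sqrt I\,U=\sum\mu_ku_k^{-1/2}$ is convex on this disc. Hence $IU^2\le\nu_E$ on the segment joining the equilateral shape to a collinear minimizer.

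On $M^\circ$, Cauchy–Schwarz gives $I\sum\mu_kv_k^2\ge1$. Therefore
$$-\nu\ge1/I-2U\ge-IU^2 .$$
So the shapes of the states in $M^\circ$ avoid that segment.

The disc with the segment and the three collision shapes removed is simply connected. On it, $I^{3/2}A$ is a continuous function of the shape and has distinct eigenvalues. So it has a continuous unit eigenvector $n$ for its larger eigenvalue. By (14), $\langle f,n\rangle\ne0$. Requiring $\langle f,n\rangle>0$ fixes the sign of $f$ on $M^\circ$.

Thus the double cover of $M$ that records the sign of $\Theta$ is trivial over $M^\circ$. The collision set has codimension 3, so every loop in $M$ is homotopic to a loop in $M^\circ$. The cover is therefore trivial over $M$.

Now $\lambda=e^{-i\theta}\Theta$ is a smooth real function on $\widetilde M$, with regular zero set $B\times\mathbb R$. Its sign is constant on orbits, and $\lambda\circ\mathsf s=-\lambda$. Put
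$$P_a=\Pi\big(\widetilde S_a\cap\{\lambda\ge0\}\big),\qquad a\in\mathbb R/2\pi\mathbb Z .$$
By (18), $\widetilde S_a$ is transverse to $B\times\mathbb R$. So $P_a$ is a properly embedded manifold with boundary $B$, and $S_a=P_a\cup P_{a+\pi}$.

Each non-planar orbit has a lift with $\lambda>0$, and this lift meets all the levels $\widetilde S_{a+2n\pi}$. So $P_a$ is a surface of section. ∎

## 8. Proof of (c)

Let $\nu<1$, that is, $h>-\frac12$. For planar states put $w=x+iy\in V\otimes\mathbb C$, and extend $\langle\ ,\ \rangle$ complex-bilinearly. The shape map
$$\mathrm{sh}:B\to\mathbb P(V\otimes\mathbb C)\cong S^2,\qquad \mathrm{sh}=[w],$$
is continuous, also at collisions. Let $\mathcal L$ be the complex line bundle on the shape sphere with fibre $\{\zeta:\langle w,\zeta\rangle=0\}=\mathbb Cw^\perp$. It is isomorphic to the tautological bundle, so its Euler number is $\pm1$.

**Step 1. The normal bundle of $B$ is isomorphic to $\mathrm{sh}^*\mathcal L$.**

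Over $B^\circ$, replace $\dot w$ by $(1-\lambda)\dot w+\lambda\,iw/I$, with $\lambda\in[0,1]$. This gives forms
$$\mathsf C_\lambda(a)=(1-\lambda)\mathsf C(a)+\lambda|\langle w,a\rangle|^2/I$$
of trace 1, and corresponding planes $N_\lambda$.

On $B\cap W_k^\circ$ we have $\mathsf C_\lambda(\varepsilon_k^\perp)>0$, because $\gamma_k<0$ and $Y_k\neq0$. By Lemma 1, $\Theta_{\varepsilon_k}$ trivializes $N_\lambda$ there. Glue $N_\lambda$ by this map to the trivial bundle over $B\cap W_k$. The result is a plane bundle over $B\times[0,1]$.

At $\lambda=0$ it is isomorphic to the normal bundle. Indeed, the normal bundle is obtained by gluing with $T_k^{-1}\Theta_{\varepsilon_k}$ instead, and $T_k$ is homotopic to the identity through invertible maps.

At $\lambda=1$, the map $(\zeta,\zeta')\mapsto\zeta'-i\zeta/I$ identifies $N_1$ with $\mathrm{sh}^*\mathcal L$. Over $B\cap W_k$, trivialize $\mathrm{sh}^*\mathcal L$ by $\langle\cdot,\varepsilon_k\rangle$. The identification then has matrix $\operatorname{diag}(1,-1/I)$, so it extends across collisions. This proves Step 1.

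**Step 2. There is a map $j:S^2\to B$ such that $\mathrm{sh}\circ j$ has degree 4.**

Let $r=\sqrt I$ and $\hat U=rU\ge1$, a function of the shape. Write $\dot w=(\dot r/r+i/I)w+w'$, with $w'$ Hermitian-orthogonal to $w$. The energy equation becomes
$$\dot r^2+|w'|^2+(1/r-\hat U)^2=\hat U^2+2h .$$
The right side is positive for every shape. So $B^\circ$ is a fibre bundle over the shape sphere minus its three collision points. The fibre is the part $1/r>0$ of a round 3-sphere. This is the whole sphere if $h<0$ and an open 3-cell if $h\ge0$. In both cases it is connected and simply connected.

We use the four-fold cover familiar from Lemaître's regularization (see [MoM]). The map $\zeta\mapsto\zeta^2+\zeta^{-2}$ has degree 4. It has three critical values, each with two double preimages. Compose it with a Möbius map to get $\Phi:S^2\to\mathbb P(V\otimes\mathbb C)$, whose critical values are the collision shapes.

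Near a preimage of the $k$-th collision shape, choose a coordinate $\zeta$ in which $\Phi$ reads $s_k/Y_k=\zeta^2$. For $\zeta\ne0$ set
$$Y_k=1,\qquad s_k=\zeta^2,\qquad \dot s_k=\beta/\bar\zeta,\qquad \beta=\sqrt{2\mu_k/d_k-\Lambda|\zeta|^2}.$$
The energy of the pair, $\frac12d_k|\dot s_k|^2-\mu_k/r_k$, equals $-d_k\Lambda/2$. Its angular momentum is $O(|\zeta|)$.

Fix $\Lambda$ large. For small $\zeta$, the angular momentum determines $\operatorname{Im}\dot Y_k$, and the energy then determines a positive value of $\operatorname{Re}\dot Y_k$. Both extend continuously to $\zeta=0$. In the coordinates (5) we have $\xi=\zeta/\beta$ and $\eta=-\beta^2$. So these formulas define a continuous lift of $\Phi$ to $B$ on a small closed disc, including its centre.

Do this at all six critical points. The lifts extend over the remaining compact surface, because that surface is two-dimensional and the fibre is connected and simply connected. This gives $j$.

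**Step 3. Conclusion.**

By Steps 1 and 2, the pullback of the normal bundle of $B$ under $j$ has Euler number $\pm4$.

Suppose an immersion $\iota:P\to M$ satisfies condition 1. Since $S^2$ is simply connected, $j$ lifts to $\partial P$. Applying $d\iota$ to an inward-pointing vector field along $\partial P$ gives a nowhere vanishing section of the pulled-back normal bundle. This contradicts the nonzero Euler number and completes the proof of the Theorem. ∎
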